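\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Twisted nilpotent groups]{A short proof of Gelaki's structure theorem for twisted nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelaki described the one-sided cocycle twists of the function algebra of a connected nilpotent complex algebraic group in terms of Weyl algebras. We show that the core of his theorem has nothing to do with cocycles. If a unipotent group acts rationally on an algebra and fixes only the scalars, then the algebra is the tensor product of a Weyl algebra and its centre. The proof is a short induction that uses one elementary lemma twice. We deduce Gelaki's theorem in full. We also construct the support of a cocycle, for any affine algebraic group, without Tannakian theory.
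\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
We work over $\C$. Let $G$ be an affine algebraic group, acting on $\cO(G)$ by $(ga)(x)=a(g^{-1}x)$. We write $\Delta a=a_1\ot a_2$, omitting the summation sign. The product, counit and antipode of $\cO(G)$ are $m$, $\eps$ and $S$, and $*$ is convolution.

A \emph{Hopf $2$-cocycle} is a convolution-invertible bilinear form $J$ on $\cO(G)$ such that
\begin{equation}\label{prod}
a\cdot b=a_1b_1\,J(a_2,b_2)
\end{equation}
is an associative product with unit $1$. The resulting algebra is $\cO(G)_J$, and $G$ acts on it by automorphisms. The algebra ${}_{J^{-1}}\cO(G)$ has product $J^{-1}(a_1,b_1)a_2b_2$. The cocycle $J$ is \emph{minimal} if the form
\[
R(a,b)=J^{-1}(b_1,a_1)\,J(a_2,b_2)
\]
is nondegenerate. Cocycles $J,J'$ are \emph{gauge equivalent} if
\begin{equation}\label{gauge}
(u\circ m)*J=J'*(u\ot u)
\end{equation}
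for an invertible $u\in\cO(G)^*$ with $u(1)=1$. This says that $a\mapsto a_1u(a_2)$ is a $G$-equivariant algebra isomorphism $\cO(G)_J\to\cO(G)_{J'}$. A \emph{support} of $J$ is a pair $(H,K)$, where $H\subseteq G$ is a closed subgroup and $K$ is a minimal cocycle on $\cO(H)$ whose pullback to $\cO(G)$ is gauge equivalent to $J$. Let $W_n$ be the Weyl algebra on $2n$ generators, with $W_0=\C$.

\begin{main}[Gelaki]
Let $J$ be a Hopf $2$-cocycle on $\cO(G)$, and let $A=\cO(G)_J$.
\begin{enumerate}
\item[(a)] $J$ has a support $(H,K)$, and $H$ is unique up to conjugacy.
\item[(b)] $A$ is finitely generated, its centre is isomorphic to $\cO(G/H)$, and $A^{\op}\cong{}_{J^{-1}}\cO(G)$.
\item[(c)] $A$ is simple if and only if $J$ is minimal. In particular, $\cO(H)_K$ is simple.
\end{enumerate}
Now let $G=T\times U$ be connected nilpotent, with $T$ a torus and $U$ unipotent. Let $X$ be the character group of $T$, and let $(V,L)$ be a support of the restriction of $J$ to $\cO(U)$.
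\begin{enumerate}
\item[(d)] $\dim V=2n$ is even, $\cO(V)_L\cong W_n$, and $\cO(U)_J\cong W_n\ot\cO(U/V)$.
\item[(e)] $A\cong\bigl(W_n\ot\cO(U/V)\bigr)\#_J\C[X]$ is a crossed product with cocycle $J|_{X\times X}$, in which $x\in X$ acts on $\cO(U)_J$ by $b\mapsto b_1R(x,b_2)$. It is a Noetherian domain.
\end{enumerate}
\end{main}

\subsection*{Previous work}
These are Theorems 3.1, 3.5, 4.7 and 4.12 and Proposition 3.4 of \cite{G1}, where (c) and the statement about $A^{\op}$ are given for connected nilpotent $G$. (The algebra written $W(\dim V)$ there is our $W_n$; compare \cite[Theorem 2.13]{BG}.) They extend Movshev's theory for finite groups \cite{M}.

Recently Gelaki \cite{G3} proved (c) for all $G$. He also showed that twisting preserves Gelfand--Kirillov dimension, that the maximal ideals of $A$ form one $G$-orbit, and that $A$ is a Noetherian domain for connected solvable $G$. Both \cite{BG} and \cite{G3} quote (a) and (d) from \cite{G1}, and I know of no other proofs of these parts.

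The heart of the theorem is (d). The proof in \cite{G1} builds $\cO(U)_J$ as a tower of Ore extensions, using coordinates and an explicit commutator formula. It follows the support up the tower by means of a Hopf pairing, and applies the centre theorem at each step. It then separates two cases according to the position of the support. In the harder case, a minimal-degree argument in the coradical filtration shows that a certain commutator is a scalar.

\subsection*{What is new}
We replace that argument by the following more general theorem.

\begin{theorem}\label{weyl}
Let a unipotent group $U$ act rationally by automorphisms on an algebra $A$, with $A^U=\C$. Then $A=W\ot Z$, where $W$ is a subalgebra isomorphic to some $W_n$ and $Z$ is the centre of $A$.
\end{theorem}

Like Gelaki, we adjoin one variable at a time and subtract an inner derivation. The new observation is that the remaining derivation of the centre \emph{commutes with $U$}. If it is nonzero, its image therefore contains a nonzero fixed vector, and so contains $1$. This gives the next Weyl pair at once. The induction involves no cocycle, support, Hopf pairing or coordinates.

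Theorem \ref{weyl} is related to Dixmier's theorem on primitive quotients of enveloping algebras of nilpotent Lie algebras \cite[\S4.7]{D}. For commutative $U$ it is close to Bavula's characterization of Weyl algebras with polynomial coefficients by commuting locally nilpotent derivations \cite[Theorem 5.3]{B}.

The proof of (a) is also new. In \cite{G1} it rests on Tannakian results about surjective symmetric tensor functors. Here $H$ is constructed as the stabilizer of a maximal ideal of $A$.

Section \ref{s:weyl} proves Theorem \ref{weyl}. Sections \ref{s:gen} and \ref{s:nil} prove (b)--(e) for any given supports, and Section \ref{s:supp} proves (a). No result of \cite{G1,G3} is assumed.

\subsection*{Textbook facts}
We use the following; see \cite{D,MR,W}.
\begin{enumerate}
\item[(F1)] A nonzero rational module over a unipotent group has a nonzero fixed vector. A nontrivial unipotent group has a central subgroup $\mathbb G_a$.
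\item[(F2)] $W_n$ is simple, with centre $\C$ and $\GK W_n=2n$. If $B$ is a Noetherian domain, so are $W_n\ot B$ and every skew Laurent extension $B[x^{\pm1};\alpha]$.
\item[(F3)] A simple algebra $B$ of countable dimension has centre $\C$. Consequently, for any algebra $D$, every ideal of $D\ot B$ is $I\ot B$ for an ideal $I$ of $D$.
\item[(F4)] For a rational $G$-module $M$, composition with $\eps$ is a bijection $\Hom_G(M,\cO(G))\to M^*$. Hence $\cO(G)$ is an injective module, and every equivariant product on it has the form \eqref{prod} with $J(a,b)=\eps(a\cdot b)$.
\item[(F5)] If $P$ is a subspace of a rational $G$-module $M$, the functions $g\mapsto f(g^{-1}p)$, for $p\in P$ and $f\in(M/P)^*$, generate the ideal of the stabilizer of $P$. (They define the stabilizer group scheme, which is reduced by Cartier's theorem.)
\end{enumerate}

\section{Unipotent actions that fix only the scalars}\label{s:weyl}

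The following is an equivariant form of the classical slice lemma.

\begin{lemma}\label{slice}
Let $U$ and $A$ be as in Theorem \ref{weyl}, and let $\partial\ne0$ be a derivation of $A$ commuting with $U$. Then $\partial t=1$ for some $t\in A$. For every such $t$, the powers $1,t,t^2,\dots$ form a basis of $A$ as a left module over $\ker\partial$.
\end{lemma}

\begin{proof}
By (F1), every nonzero submodule of $A$ contains $1$. This applies to $\partial A$, so $t$ exists. It also applies to any finite-dimensional submodule $M\ne0$, so the submodule $\partial M$ has smaller dimension than $M$. Hence $\partial$ is locally nilpotent.

If $\partial^{k+1}a=0$, then $c=\partial^ka/k!$ lies in $\ker\partial$ and $\partial^k(a-ct^k)=0$. By induction, the powers of $t$ span. They are independent because $\partial^k\sum_{j\le k}c_jt^j=k!\,c_k$ for $c_j\in\ker\partial$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
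It suffices to write $A$ as the tensor product of a Weyl algebra and a commutative algebra, since the latter is then the centre. We induct on $\dim U$. If $U=1$, then $A=\C$. Otherwise choose a central subgroup $N\cong\mathbb G_a$. Let $\partial$ be the derivation generating its action; it commutes with $U$. By induction, applied to $U/N$,
\[
B:=A^N=\ker\partial=W\ot Z,
\]
where $W\cong W_n$ and $Z$ is the centre of $B$.

If $\partial=0$ we are done. Otherwise Lemma \ref{slice} gives $t$ with $\partial t=1$ and $A=\bigoplus_kBt^k$. Applying $\partial$ shows that
\begin{equation}\label{inB}
[t,b]\in B\quad(b\in B),\qquad gt-t\in B\quad(g\in U).
\end{equation}

\emph{We may assume that $t$ commutes with $W$.} Let $p_i,q_i$ be the standard generators of $W$, with $[p_i,q_j]=\delta_{ij}$. Let $D_1,\dots,D_{2n}$ be the commuting operators $-\ad q_i$ and $\ad p_i$ on $A$. Ordered monomials identify $B$ with the space of polynomials in $2n$ variables over $Z$, and on this space the $D_j$ are the partial derivatives. The elements $D_jt\in B$ satisfy $D_i(D_jt)=D_j(D_it)$. A closed polynomial $1$-form is exact, so some $s\in B$ has $D_js=D_jt$ for all $j$. Replace $t$ by $t-s$.

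The derivation $\ad t$ of $B$ preserves the centre $Z$. Let $\mu$ be its restriction to $Z$. Then
\[
A=W\ot Z[t;\mu],\qquad\text{where } Z[t;\mu]=\textstyle\bigoplus_kZt^k .
\]
The algebra $Z$ is $U$-stable, and \emph{$\mu$ commutes with $U$}. Indeed, $gt-t$ commutes with $Z$ by \eqref{inB}, so
\[
g\,\mu(z)=[gt,gz]=[t,gz]=\mu(gz).
\]
If $\mu=0$, then $Z[t;\mu]$ is commutative and we are done. Otherwise apply Lemma \ref{slice} to $Z$ and $\mu$. It gives $y\in Z$ with $[t,y]=1$ and $Z=\bigoplus_j(\ker\mu)\,y^j$. Since $\ker\mu$ commutes with $y$ and $t$, we get $Z[t;\mu]\cong W_1\ot\ker\mu$. Thus $A\cong W_{n+1}\ot\ker\mu$.
\end{proof}

\section{Centre and simplicity: proof of (b) and (c)}\label{s:gen}

Here $G$ is arbitrary, $\cO=\cO(G)$ and $A=\cO(G)_J$. The growth argument and the proof that minimality implies simplicity are essentially those of \cite{G3}. Lemma \ref{inv} is standard in Hopf--Galois theory. We include the proofs.

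\subsection*{Growth}
Inverting \eqref{prod} gives
\begin{equation}\label{back}
ab=a_1\cdot b_1\,J^{-1}(a_2,b_2).
\end{equation}
So the twisted and ordinary products of two subcoalgebras span the same subcoalgebra. Fix a finite-dimensional subcoalgebra $E\ni1$ generating $\cO$. Its powers $E^k$ are the same in $A$ as in $\cO$. Hence $A$ is finitely generated, $\dim E^k$ grows at most polynomially, and $\GK A=\dim G$.

\begin{lemma}\label{inv}
There is a linear bijection $\sigma:\cO\to A$ with $a_1\cdot\sigma(a_2)=\eps(a)=\sigma(a_1)\cdot a_2$. It is an algebra isomorphism ${}_{J^{-1}}\cO\to A^{\op}$.
\end{lemma}

\begin{proof}
Work in the convolution algebra $\Hom(\cO,A)$, and let $\iota$ be the identity map. Put
\[
v(a)=J^{-1}(a_1,Sa_2),\qquad w(a)=J(Sa_1,a_2),\qquad \sigma=v*S.
\]
Expanding $a_1S(a_2)$ by \eqref{back} gives $\iota*\sigma=\eps$. Expanding $S(a_1)\cdot a_2$ by \eqref{prod} gives $S*\iota=w$. Therefore $\iota*v*w=\iota$ and $w*v*S=S$. Composing with $\eps$ yields $v*w=\eps=w*v$. So $\sigma*\iota=\eps$, and $\sigma(a)=S(v(a_1)a_2)$ is bijective.

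Finally, take convolution inverses of both sides of \eqref{prod} in $\Hom(\cO\ot\cO,A)$. The result is $\sigma(b)\cdot\sigma(a)=J^{-1}(a_1,b_1)\,\sigma(a_2b_2)$.
\end{proof}

Since $\cO$ is commutative, \eqref{prod} and the definition of $R$ give
\begin{equation}\label{comm}
a\cdot b=b_1\cdot a_1\,R(a_2,b_2).
\end{equation}
By Lemma \ref{inv}, it follows that
\begin{equation}\label{MU}
\sigma(b_1)\cdot a\cdot b_2=a_1\,R(a_2,b).
\end{equation}
The left side is known as the Miyashita--Ulbrich action \cite{DT}.

\subsection*{The centre}
By \eqref{comm} and \eqref{MU}, $a$ is central if and only if $a_1R(a_2,b)=\eps(b)a$ for all $b$. After a gauge transformation, $J$ is the pullback of a minimal cocycle on $\cO(H)$. Then $R$ is the pullback of a nondegenerate form, and $R(1,b)=\eps(b)$. So the condition becomes $a_1\ot(a_2|_H)=a\ot1$, that is, $a\in\cO(G/H)$. For such $a$, formula \eqref{prod} reads $a\cdot b=ab$. This completes the proof of (b).

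\subsection*{Minimal implies simple}
Let $I\ne0$ be an ideal and let $a\in I$. Write $\Delta a=\sum_ia_i'\ot a_i''$ with the $a_i''$ linearly independent. By nondegeneracy, the values $R(a_i'',b)$ can be prescribed arbitrarily by choosing $b$. So \eqref{MU} puts each $a_i'$ in $I$, and $\Delta I\subseteq I\ot\cO$. Since $a=\eps(a_1)a_2$, the counit does not vanish on $I$. For $a\in I$ with $\eps(a)=1$ we get $1=a_1\cdot\sigma(a_2)\in I$.

\subsection*{Simple implies minimal}
If $A$ is simple, then $A\ot A^{\op}$ is simple by (F3), so it acts faithfully on $A$. If $R(-,b)=0$, then \eqref{MU} gives $\sigma(b_1)\ot b_2=0$. Applying $\eps$ to the second factor gives $\sigma(b)=0$, so $b=0$. For the other radical of $R$, apply this to $A^{\op}$. Its cocycle is $(a,b)\mapsto J(b,a)$, and its form is $(a,b)\mapsto R(b,a)$. This proves (c).

\section{Nilpotent groups: proof of (d) and (e)}\label{s:nil}

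The only translation-invariant functions on $U$ are the constants. So Theorem \ref{weyl} and (b) give
\[
\cO(U)_J\cong W_n\ot\cO(U/V)
\]
for some $n$. A gauge transformation followed by restriction maps this algebra onto $\cO(V)_L$, whose centre is $\C$ by (b). The central factor $\cO(U/V)$ therefore maps to $\C$, and the simple algebra $W_n$ maps isomorphically onto $\cO(V)_L$. Comparing Gelfand--Kirillov dimensions gives $2n=\dim V$. This proves (d).

Since $T$ acts on $A$ by automorphisms, its weight spaces $\cO(U)x$, for $x\in X$, form a grading of $A$. The identity component is $\cO(U)_J$. For $x,y\in X$ and $b\in\cO(U)$, formulas \eqref{prod} and \eqref{comm} give
\[
x\cdot y=J(x,y)\,xy,\qquad x\cdot b=\bigl(b_1R(x,b_2)\bigr)\cdot x .
\]
As $J(x,y)\neq0$, each $x$ is a homogeneous unit. So $A=\bigoplus_x\cO(U)_J\cdot x$ is the stated crossed product. Adjoining the elements of a basis of $X$ one at a time exhibits $A$ as an iterated skew Laurent extension of $W_n\ot\cO(U/V)$. The algebra $\cO(U/V)$ is a Noetherian domain, since $U/V$ is an affine space. By (F2), so is $A$. This proves (e).

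\begin{remarks}
(i) The crossed product decomposition only needs $T$ to be diagonalizable. Every closed subgroup of $T\times U$ is the product of a diagonalizable group and a unipotent group. So the decomposition also describes the simple algebras $\cO(H)_K$.

(ii) For a coordinate $z$ on $U$ with $\Delta z=z\ot1+1\ot z+\sum Z'\ot Z''$, the character $x$ acts by $z\mapsto z+R(x,z)+\sum Z'R(x,Z'')$. In \cite[Lemma 4.11]{G1} this is written with $Q(a,b)=J(a,b)-J(b,a)$ in place of $R$. The two formulas agree after the gauge transformation $b\cdot x\mapsto bx$, which fixes $\cO(U)$ and $\cO(T)$. Indeed, in that gauge $J(b,x)=\eps(b)$, so $R(x,b)=\eps(b)+Q(x,b)$ for $b\in\cO(U)$.
\end{remarks}

\section{The support: proof of (a)}\label{s:supp}

We return to arbitrary $G$ and the notation of Section \ref{s:gen}. From that section we use the growth estimate, Lemma \ref{inv} and (c), none of which involves a support. Choose a maximal ideal $P$ of $A$. Let $H\subseteq G$ be its stabilizer, and let $\pi:A\to B=A/P$ be the quotient map. We show that $B$ is a twist of $\cO(H)$, and that this twist is a support of $J$.

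\subsection*{Step 1: $B\ot B\cong\cO(H)\ot B$}
The map $\Delta:A\to\cO\ot A$ is an algebra homomorphism. The map
\[
\beta:A\ot A\to\cO\ot A,\qquad a\ot b\mapsto a_1\ot a_2\cdot b,
\]
is bijective, with inverse $a\ot b\mapsto a_1\ot\sigma(a_2)\cdot b$. Also $1\ot b=\Delta(b_2)(Sb_1\ot1)$. Thus
\[
\Delta(A)(1\ot A)=\cO\ot A=\Delta(A)(\cO\ot1).
\]
Multiplying on the left by $\Delta(P)$ gives $\beta(P\ot A)=\Delta(P)(\cO\ot1)$. Since $\cO\ot1$ is central, this is the two-sided ideal generated by $\Delta(P)$.

Let $P'$ be any maximal ideal of $A$, and put $B'=A/P'$. By (F3), the image of $\beta(P\ot A)$ in $\cO\ot B'$ is $I\ot B'$ for an ideal $I$ of $\cO$. This $I$ is the smallest ideal for which $I\ot B'$ contains the image of $\Delta(P)$. So it is generated by the functions $g\mapsto f(g^{-1}p)$, with $p\in P$ and $f\in(A/P')^*$. Now $\beta$ induces a bijection
\[
B\ot B'\cong(\cO/I)\ot B'.
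\]
In particular $I\ne\cO$, so $I$ has a zero $g\in G$. Then $g^{-1}P\subseteq P'$, and equality holds by maximality. Thus \emph{$G$ acts transitively on the maximal ideals of $A$}.

For $P'=P$, (F5) gives $\cO/I=\cO(H)$, so
\begin{equation}\label{galois}
B\ot B\cong\cO(H)\ot B.
\end{equation}
This bijection respects the $H$-actions on the first factors and the right $B$-actions on the second.

\subsection*{Step 2: $B\cong\cO(H)$ as an $H$-module}
Let $M$ be a finite-dimensional $H$-module. By \eqref{galois} and (F4), there is an isomorphism of right $B$-modules
\[
\Hom_H(M,B)\ot B\cong B^{\dim M}.
\]
Put $B_k=\pi(E^k)$. A module embedding $B^r\to B^s$, given by a matrix with entries in $B_d$, forces $r\dim B_k\le s\dim B_{k+d}$ for all $k$. Since $\dim B_k$ grows at most polynomially, $r\le s$. Hence
\begin{equation}\label{dims}
\dim\Hom_H(M,B)=\dim M=\dim\Hom_H(M,\cO(H)).
\end{equation}
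Taking $M$ simple shows that $B$ and $\cO(H)$ have isomorphic socles. Choose an isomorphism of the socles sending $1$ to $1$. Since $\cO(H)$ is injective, it extends to an embedding of $H$-modules $\theta:B\to\cO(H)$. By \eqref{dims}, every $H$-map $M\to\cO(H)$ factors through $\theta$. So $\theta$ is bijective.

\subsection*{Step 3: the gauge transformation}
Transport the product of $B$ to $\cO(H)$ along $\theta$. By (F4), it has the form \eqref{prod} for a bilinear form $K$. Let $J'$ be the pullback of $K$ to $\cO$. Put $u=\eps\theta\pi$ and $\varphi(a)=a_1u(a_2)$. Then $u(1)=1$, and $\varphi(a)|_H=\theta\pi(a)$ by (F4). Therefore
\[
u(a\cdot b)=K(\theta\pi a,\theta\pi b)=J'(\varphi a,\varphi b),
\]
which is \eqref{gauge}. It remains to check that $u$ and $K$ are invertible.

The kernel of $\varphi$ is a $G$-stable subspace of $P$, so $\Delta(\ker\varphi)\subseteq\cO\ot P$. If it were nonzero, it would contain some $a$ with $\eps(a)=1$, and then $1=\sigma(a_1)\cdot a_2\in P$. So $\varphi$ is injective. It preserves each finite-dimensional subcoalgebra, so it is bijective. Thus $u$ is invertible, and by \eqref{gauge} so is $J'$. On each finite-dimensional subcoalgebra of $\cO\ot\cO$, the inverse of $J'$ is a polynomial in $J'$. Hence it descends to an inverse of $K$.

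So $K$ is a Hopf $2$-cocycle. The algebra $\cO(H)_K\cong B$ is simple, so $K$ is minimal by (c). Therefore $(H,K)$ is a support of $J$.

\subsection*{Uniqueness}
Let $(H',K')$ be any support, and use a gauge transformation to identify $A$ equivariantly with the twist of $\cO$ by the pullback of $K'$. By (c), the functions vanishing on $H'$ form a maximal ideal of this algebra. Its stabilizer is $H'$. By the transitivity in Step 1, $H'$ is conjugate to $H$. This completes the proof of the Main Theorem. \qed

\end{document}
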